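\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title{Lossless and achromatic emulation of the magneto-optic Faraday effect using ultracold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a scheme in which guided ultracold atoms undergo a coherent Faraday rotation. The medium is a pair of reflectionless optical wells, one for each circular pseudospin state. At every velocity it transmits all atoms and turns every linear polarization by the same angle, with the same sense for both directions of motion. With $N$ bound states, the angle can be held at a prescribed value over a band of wave numbers $[k_1,k_2]$ to within $2\exp[-\pi^2N/(2\ln(4k_2/k_1))]$. We show that this design is exactly optimal among all exponentially localized reflectionless spin couplings with $N$ bound states, including non-commuting ones. For arbitrary static couplings, reflecting or not, we derive a sum rule that limits the nonreciprocity by the laser power. It excludes an exactly achromatic rotator, and shows that an error $\varepsilon$ costs a power of order at least $(k_2-k_1)\ln(1/\varepsilon)$. A second lossless design reaches order $k_2\ln(1/\varepsilon)$.
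\end{abstract}

\maketitle

\section{Introduction} \label{sec-introduction}

Ultracold atoms are widely used to emulate phenomena of condensed matter and optics \cite{Bloch2012}. Three of their features matter here:
(i) Raman lasers couple internal states with a chosen strength and phase \cite{Dalibard2011}.
(ii) Optical potentials can be shaped on the micrometre scale \cite{Gauthier2016}.
(iii) Atoms can be sent through clean channels between reservoirs \cite{Brantut2012}, where they scatter coherently.
These tools have led to proposals for spin transistors \cite{Vaishnav2008} and reflectionless guides \cite{delCampo2014}, and to experiments on spin filters \cite{Lebrat2019} and Larmor clocks \cite{Ramos2020}.

In the magneto-optic Faraday effect (MOFE), a magnetized medium gives different phases to the two circular polarizations of light. The resulting rotation is coherent. It is rigid, in that all linear polarizations turn by the same angle. It is also nonreciprocal: a return trip doubles the angle, which is why a $45^\circ$ rotator makes an isolator. Zheng and Wang proposed to emulate MOFE by representing the polarization with the pseudospin of an atomic current that crosses a $\Lambda$-type laser coupling \cite{Zheng2021}. They later extended the idea to a topological pump in a synthetic dimension \cite{Zheng2021b}.

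However, these emulators do not reproduce the above properties. In Ref.~\cite{Zheng2021} the angle is read from the populations after the Rabi oscillations have dephased. The signal is then insensitive to the transit time, but the outgoing state is mixed. In both works the change of angle depends on the incident angle, and the motion is classical with a single velocity. The familiar coherent alternatives have other drawbacks. Spin-orbit coupling gives a velocity-independent rotation \cite{Vaishnav2008}, but a reciprocal one. Larmor precession \cite{Buttiker1983} is nonreciprocal, but its angle varies inversely with the velocity, and slow atoms are partly reflected. Composite sequences \cite{Berent2013,Gevorgyan2023,Low2016} reduce such dispersion, within a description that neglects reflection. It is thus natural to ask how well a static laser field can emulate MOFE when the motion is treated quantum mechanically.

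In this work, we answer this question with an explicit scheme and with lower bounds. The scheme combines two classical ideas: the reflectionless potentials of Kay and Moses \cite{Kay1956}, and the constant-phase-difference networks of Darlington and Orchard \cite{Darlington1950,Orchard1950}, which rest on Zolotarev's approximation theory (see also Ref.~\cite{Gawlik2020}). To our knowledge, the resulting matter-wave rotator, its optimality among non-commuting couplings, and the determination of the order of the minimal laser power are new.
In section \ref{sec-model}, we introduce the model and obtain a lossless MOFE. In section \ref{sec-broadband}, we optimize it over a band of velocities. Section \ref{sec-general} treats arbitrary static couplings. Practical matters are discussed in section \ref{sec-discussion}, and section \ref{sec-conclusion} concludes. The longer derivations are given in the appendices.

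\section{Model} \label{sec-model}

We consider noninteracting atoms of mass $M$ with pseudospins $\uparrow$ and $\downarrow$, guided along $z$. The guide is crossed by pairs of Raman beams, labelled by $\alpha$. The two beams of a pair co-propagate, are uniform across the guide, and are shaped along $z$. Each pair drives a $\Lambda$ transition at two-photon resonance with a large detuning $\Delta_\alpha$, and different pairs are far enough apart in frequency not to interfere. After the excited levels are eliminated, the Hamiltonian reads
\begin{equation}
H=-\partial_z^2+V(z)\,,\qquad V(z)=-\sum_\alpha\frac{|\Omega_\alpha(z)\rangle\langle\Omega_\alpha(z)|}{\Delta_\alpha}\,, \label{eq-h}
\end{equation}
in units with $\hbar^2/2M=1$. The components of the spinor $|\Omega_\alpha\rangle$ are set by the two Rabi amplitudes. Two red-detuned pairs ($\Delta_\alpha>0$) can produce any negative semidefinite $2\times2$ matrix $V$. All results below concern the Hamiltonian $H$ with a Hermitian integrable $V$. We measure the cost of a coupling by
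\begin{equation}
Q=\int \mathrm{tr}\,|V(z)|\,dz\,.
\end{equation}
It obeys $Q\le\sum_\alpha\int\langle\Omega_\alpha|\Omega_\alpha\rangle\,dz/|\Delta_\alpha|$, with equality for red detuning. At fixed detuning and beam height, $Q$ therefore measures the laser power.

An atom of wave number $k>0$ is transmitted with a Jones matrix $T_\rightarrow(k)$ or $T_\leftarrow(k)$, according to its direction. Both matrices refer to the same fixed spin basis. The linear polarizations are the states $\cos\vartheta\,|\!\uparrow\rangle+\sin\vartheta\,|\!\downarrow\rangle$. The rotation $R(\theta)=e^{-i\theta\sigma_y}$ maps $\vartheta$ to $\vartheta+\theta$, and acts as $e^{\pm i\theta}$ on the circular states $|\pm\rangle=(|\!\uparrow\rangle\mp i|\!\downarrow\rangle)/\sqrt2$. In an ideal Faraday medium both Jones matrices equal $R(\theta)$ up to a phase. A reciprocal rotator has $T_\leftarrow\propto R(-\theta)$ instead.

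We choose each pair to have equal amplitudes and a relative phase $\pm\pi/2$, so that
\begin{equation}
V=V_+(z)|+\rangle\langle+|+V_-(z)|-\rangle\langle-|\,. \label{eq-diag}
\end{equation}
Let $s_1,\dots,s_N$ be nonzero real numbers with distinct moduli $\kappa_j=|s_j|$. We take the Kay--Moses profiles
\begin{equation}
V_\pm=-2\partial_z^2\ln\det(1+\Gamma^\pm)\,,\qquad
\Gamma^\pm_{lj}=\frac{d_ld_j\,e^{-(\kappa_l+\kappa_j)z}}{\kappa_l+\kappa_j}\,. \label{eq-km}
\end{equation}
The indices of $\Gamma^\pm$ run over those $j$ with $\pm s_j>0$, and the arbitrary constants $d_j>0$ fix the positions of the wells. A single index gives the well $-2\kappa^2\mathrm{sech}^2[\kappa(z-z_0)]$. The potentials $V_\pm$ are attractive and reflectionless. Each bound state $-\kappa_j^2$ multiplies the transmission amplitude, in either direction, by $(k+i\kappa_j)/(k-i\kappa_j)=e^{2i\arctan(\kappa_j/k)}$ (see Ref.~\cite{Kay1956} and \ref{app-reflectionless}). Collecting these phases gives the following.

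\medskip\noindent\textbf{Result 1.} \textit{The coupling (\ref{eq-diag}), (\ref{eq-km}) has $Q=4\sum_j\kappa_j$ and reflects no atoms. For every $k>0$,}
\begin{equation}
T_\rightarrow=T_\leftarrow=e^{i\chi(k)}R[\theta(k)]\,,\qquad \theta(k)=\sum_{j=1}^N\arctan\frac{s_j}{k}\,, \label{eq-theta}
\end{equation}
\textit{where $\chi(k)=\sum_j\arctan(\kappa_j/k)$.}\medskip

The rotation is thus coherent, rigid and nonreciprocal, with no adiabatic or semiclassical assumption on the motion. It can be read from the spin imbalance, $n_\downarrow/n_\uparrow=\tan^2(\vartheta+\theta)$. Fast atoms show the Larmor law $\theta\approx\sum_js_j/k$. For $k\to0$ the angle is quantized as $\frac{\pi}{2}\sum_j\mathrm{sgn}\,s_j$, in accordance with Levinson's theorem.

\section{Broadband case} \label{sec-broadband}

An atomic current contains a range of velocities. We therefore fix a band $\mathcal I=[k_1,k_2]$ with $0<k_1<k_2$, and a target angle $0<\theta_0<\pi/2$. For any coupling, we define the error as
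\begin{equation}
\varepsilon=\max_{k\in\mathcal I}\;\max_{T=T_\rightarrow,T_\leftarrow}\;\min_{\chi}\big\|T(k)-e^{i\chi}R(\theta_0)\big\|\,, \label{eq-error}
\end{equation}
with the operator norm. It accounts for reflection, ellipticity and a wrong angle. For the medium (\ref{eq-theta}), a largest angular deviation $\delta\le\pi/2$ gives $\varepsilon=2\sin(\delta/2)$.

We use the following theorem of Zolotarev \cite{Akhiezer1990,Wachspress2013}. Let $\mathrm{dn}$ and $K$ be the Jacobi function and the complete elliptic integral of modulus $(1-k_1^2/k_2^2)^{1/2}$, and put
\begin{equation}
x_j=k_2\,\mathrm{dn}\frac{(2j-1)K}{2N}\,,\qquad p_\pm(k)=\prod_{j=1}^N(k\pm x_j)\,,\qquad Z=\frac{p_-}{p_+}\,.
\end{equation}
Denote $\zeta_N=\max_{\mathcal I}|Z|$. Then every rational function $r$ of degree at most $N$ satisfies
\begin{equation}
\max_{\mathcal I}|r|\Big/\min_{-\mathcal I}|r|\;\ge\;\zeta_N^2\,. \label{eq-zolotarev}
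\end{equation}
Moreover, by Corollary 3.2 of Ref.~\cite{Beckermann2017} and the remark after it,
\begin{equation}
\zeta_N\le2\exp\Big[-\frac{\pi^2N}{2\ln(4k_2/k_1)}\Big]\,. \label{eq-zeta}
\end{equation}

We define $\delta_N\in(0,\pi/4)$ and $c>0$ by
\begin{equation}
\sin2\delta_N=\frac{2\zeta_N}{1+\zeta_N^2}\sin2\theta_0\,,\qquad c^2=\tan(\theta_0-\delta_N)\tan(\theta_0+\delta_N)\,. \label{eq-delta}
\end{equation}
Then $\delta_N<\min(\theta_0,\pi/2-\theta_0)$ and $\delta_N\le\arctan\zeta_N$. The first relation in Eq.~(\ref{eq-delta}) is equivalent to
\begin{equation}
\tan(\theta_0\pm\delta_N)=c\,\frac{1\pm\zeta_N}{1\mp\zeta_N}\,. \label{eq-tan}
\end{equation}
The function $\Theta(s)=\sum_j\mathrm{arccot}(s/x_j)$ decreases from $N\pi$ to $0$ along the real axis. We choose the parameters of the wells as the unique solutions of
\begin{equation}
\Theta(s_l)=\mathrm{arccot}\,c+(l-1)\pi\,,\qquad l=1,\dots,N\,. \label{eq-design}
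\end{equation}
Since $\Theta(s)+\Theta(-s)=N\pi$ and $0<\mathrm{arccot}\,c<\pi/2$, the $s_l$ are nonzero and have distinct moduli.

To find the angle, consider the monic polynomial $a=\frac12[(1+ic)p_++(1-ic)p_-]$. At $k=-is$ it is proportional to $\cos\Theta(s)-c\sin\Theta(s)$, which vanishes at each $s_l$. Hence $a=\prod_l(k+is_l)$, and $\theta(k)=\arg a(k)$. As $\mathrm{Re}\,a>0$ for $k>0$, we obtain
\begin{equation}
\theta(k)=\arctan\Big[c\,\frac{1-Z(k)}{1+Z(k)}\Big]\,. \label{eq-theta-z}
\end{equation}
By Eq.~(\ref{eq-tan}), $|\theta-\theta_0|\le\delta_N$ throughout the band.

A general coupling has much more freedom than Eq.~(\ref{eq-diag}), because the axis of $V(z)$ may turn along the guide. In \ref{app-optimal} we show that this freedom does not lower the error.

\medskip\noindent\textbf{Result 2.} \textit{Consider all exponentially decaying Hermitian couplings that do not reflect for $k\in\mathcal I$ and have at most $N$ bound states, counted with multiplicity. The smallest error among them is exactly $\varepsilon=2\sin(\delta_N/2)$. It is attained by the wells (\ref{eq-design}), for which}
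\begin{equation}
|\theta(k)-\theta_0|\le\delta_N\le2\exp\Big[-\frac{\pi^2N}{2\ln(4k_2/k_1)}\Big]\,,\qquad k\in\mathcal I\,. \label{eq-main}
\end{equation}

For example, take $\theta_0=45^\circ$ and $k_2=10k_1$. The best Larmor rotator errs by $\theta_0(k_2-k_1)/(k_2+k_1)\approx37^\circ$. Equation (\ref{eq-main}) gives less than $0.55^\circ$ for $N=4$, and less than $0.04^\circ$ for $N=6$.

The logarithmic dependence on the bandwidth also improves on composite sequences of equal Larmor pulses. Such a sequence is a product of $N$ factors $e^{i\phi\Sigma_j}$, where $\phi\propto1/k$ and $\Sigma_j={\bf n}_j\cdot\boldsymbol{\sigma}$ with unit vectors ${\bf n}_j$. Suppose that it has an error $2\sin(\delta/2)$ with $\delta<\theta_0$, and that $k_2\ge2k_1$. The product is $\pm1$ whenever $\phi$ is a multiple of $\pi$, so we need $\phi(k_1)<\pi$. The triangle inequality for rotation angles requires $N\phi(k_2)\ge\theta_0-\delta$. Hence $N>(\theta_0-\delta)k_2/(\pi k_1)$. For $45^\circ\pm1^\circ$ over three decades of velocity this means at least 245 pulses, whereas eight bound states suffice.

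\section{General case} \label{sec-general}

We now allow any static coupling, which may reflect and need not have bound states. The relevant resource is then the power $Q$. We write $Q=Q_{\rm r}+Q_{\rm a}$ for the contributions of the positive (repulsive) and negative (attractive) eigenvalues of $V$. The nonreciprocity is contained in the round-trip matrix
\begin{equation}
W=T_\leftarrow T_\rightarrow\,,\qquad w=\frac12\,\mathrm{tr}\,W\,.
\end{equation}
A lossless reciprocal rotator has $|w|=1$, while an ideal $45^\circ$ Faraday rotator has $w=0$.

The function $w(k)$ is analytic in the upper half-plane apart from poles at the bound states. This limits how small it can be on the real axis, in the manner of the Bode--Fano and Rozanov bounds of electromagnetism \cite{Fano1950,Rozanov2000,Han2026} and of the trace formulas of scattering theory \cite{Zakharov1971}. For exponentially decaying $V$ we find (see \ref{app-sum})
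\begin{equation}
\int_0^\infty\ln\frac{1}{|w(k)|}\,dk\le\frac{\pi}{4}\Big(\int\mathrm{tr}\,V\,dz+8\sum_j\kappa_j\Big)\,. \label{eq-sum}
\end{equation}
The $45^\circ$ designs of section \ref{sec-broadband} saturate this inequality. Indeed, Eq.~(\ref{eq-theta-z}) with $c=1$ gives $|w|=|\cos2\theta|=\prod_j|k^2-x_j^2|/(k^2+\kappa_j^2)$, and both sides equal $\pi\sum_j\kappa_j$. In general, the bound states can be eliminated through the matrix Lieb--Thirring inequality $\sum_j\kappa_j\le Q_{\rm a}/2$ \cite{Hundertmark2000}, with the following outcome.

\medskip\noindent\textbf{Result 3.} \textit{Every Hermitian integrable coupling obeys}
\begin{equation}
\int_0^\infty\ln\frac{1}{|w(k)|}\,dk\le\frac{\pi}{4}(Q_{\rm r}+3Q_{\rm a})\,. \label{eq-sum-q}
\end{equation}
\textit{A $45^\circ$ rotator with error $\varepsilon$ therefore needs}
\begin{equation}
Q\ge\frac{4}{3\pi}(k_2-k_1)\ln\frac{1}{2\varepsilon}\,. \label{eq-lower}
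\end{equation}
\textit{For any $\theta_0$, let $\nu$ be the smallest positive integer with $\cos4\nu\theta_0\le0$. Then}
\begin{equation}
Q\ge\frac{2}{3\pi\nu}(k_2-k_1)\ln\frac{1}{4\nu\varepsilon}\,. \label{eq-lower-all}
\end{equation}

In particular, no static coupling of finite power is an exactly achromatic Faraday rotator on any band. Spin-orbit coupling does not help. To see this, replace $-\partial_z^2$ by $[-i\partial_z-\mathcal A(z)]^2$ with a Hermitian integrable $\mathcal A$. The unitary transformation defined by $G'=i\mathcal AG$, $G(-\infty)=1$ removes $\mathcal A$ and preserves $Q_{\rm r}$ and $Q_{\rm a}$. It multiplies $T_\rightarrow$ from the left by $G(\infty)^{-1}$, and $T_\leftarrow$ from the right by $G(\infty)$. Thus $W$ is unchanged, and Result 3 still applies.

The logarithm in Result 3 can be reached without any loss of atoms. In \ref{app-reflectionless} we show that, for distinct $\kappa_j>0$ and arbitrary axes $\Sigma_j$, there is a reflectionless coupling $V\le0$ with
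\begin{equation}
T_\rightarrow=\prod_{j=1}^N\frac{k+i\kappa_j\Sigma_j}{k-i\kappa_j}\,,\qquad Q=4\sum_j\kappa_j\,. \label{eq-product}
\end{equation}
Its backward matrix $T_\leftarrow$ is the same product in reverse order. Up to a phase, each factor is $\exp[i\Sigma_j\arctan(\kappa_j/k)]$. The completion and factorization method of quantum signal processing \cite{Low2016,Haah2019} can therefore be applied to the full scattering problem. We carry this out in \ref{app-power}.

\medskip\noindent\textbf{Result 4.} \textit{For every $\theta_0$, every integer $n\ge1$ and every $0<\kappa\le\sqrt{k_1k_2}$, there is a coupling $V\le0$, reflectionless at all velocities, with}
\begin{equation}
Q\le16n\kappa\,,\qquad \varepsilon\le6\sqrt{2n+1}\,\exp[-n\arctan(\kappa/k_2)]\,. \label{eq-upper}
\end{equation}

Let $Q_{\min}(\varepsilon)$ be the infimum of $Q$ over all static couplings with error at most $\varepsilon$. Taking $n\to\infty$ and then $\kappa\to0$ in Eq.~(\ref{eq-upper}), we obtain for $\theta_0=45^\circ$
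\begin{equation}
\frac{4}{3\pi}(k_2-k_1)\le\liminf_{\varepsilon\to0}\frac{Q_{\min}}{\ln(1/\varepsilon)}\le\limsup_{\varepsilon\to0}\frac{Q_{\min}}{\ln(1/\varepsilon)}\le16k_2\,. \label{eq-law}
\end{equation}
At other angles the lower constant follows from Eq.~(\ref{eq-lower-all}). For bands of at least an octave, Eq.~(\ref{eq-law}) fixes the minimal power as $k_2\ln(1/\varepsilon)$ up to a numerical factor. We have not determined this factor.

\section{Discussions} \label{sec-discussion}

\subsection{Non-condensed components}

The above results hold for single particles, so they need neither condensation nor Bose statistics. Let the incident atoms have a pure spin state and any distribution of $k$, with a fraction $P_{\rm out}$ of the flux outside the band. For the design (\ref{eq-design}), the outgoing spin state is the average of the rotations $R[\theta(k)]$. Its infidelity with respect to the ideally rotated state is at most $\sin^2\delta_N+P_{\rm out}$.

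A nondegenerate reservoir emits the flux distribution $(2k/k_T^2)e^{-k^2/k_T^2}$, where $k_T$ is the thermal wave number. Given $\delta<1/2$, we choose $k_1=\delta k_T$ and $k_2=k_T\sqrt{2\ln(1/\delta)}$, so that $P_{\rm out}\le2\delta^2$. The infidelity is then at most $3\delta^2$ once
\begin{equation}
N\ge\frac{2}{\pi^2}\ln\frac{2}{\delta}\,\ln\frac{4\sqrt{2\ln(1/\delta)}}{\delta}\,.
\end{equation}
Setting $\delta=0.03$ shows that five bound states rotate an entire thermal beam with an infidelity below $0.3\%$.

\subsection{Imperfections and interaction effect}

Suppose that any of our couplings is changed by $\delta V(z)$, which need not be Hermitian. This covers errors in intensity or phase, as well as the truncation of the tails. In \ref{app-reflectionless} we show that the transmission and reflection matrices change in norm by at most
\begin{equation}
\frac{\eta}{1-\eta}\,,\qquad \eta=\frac{1}{2k}\int\|\delta V\|\,dz\,, \label{eq-robust}
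\end{equation}
provided that $\eta<1$. There is no prefactor growing with $N$, so the wells do not amplify errors resonantly. Collisions between atoms lie outside our model. They should be made negligible by working at low density or near a zero of the scattering lengths.

\subsection{Spontaneous emission effect}

A linewidth $\gamma$ of the excited levels replaces $\Delta_\alpha$ by $\Delta_\alpha-i\gamma/2$ in the evolution without photon emission. For red detunings of at least $\Delta$, this gives $\|\delta V\|\le(\gamma/2\Delta)\,\mathrm{tr}|V|$. Equation (\ref{eq-robust}) then applies with $\eta\le\gamma Q/(4\Delta k)$. At fixed $Q$ the effect vanishes with increasing detuning.

\subsection{Experimental implementation}

The simplest broadband isolator has $\theta_0=45^\circ$ and $N=2$, with one $\mathrm{sech}^2$ well for each circular state. Here $c=1$, $x_1x_2=k_1k_2$ and $(x_1+x_2)^2=2\sqrt{k_1k_2}\,(k_1+k_2)$. Comparing coefficients in $a=(k+i\kappa_+)(k-i\kappa_-)$ gives
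\begin{equation}
\kappa_+\kappa_-=k_1k_2\,,\qquad \kappa_+-\kappa_-=\big[2\sqrt{k_1k_2}\,(k_1+k_2)\big]^{1/2}\,.
\end{equation}
For $k_2=2k_1$ we find $\kappa_+\approx3.49k_1$, $\kappa_-\approx0.574k_1$ and $\delta_2\approx0.84^\circ$, compared with $15^\circ$ for Larmor precession.

For $^{87}$Rb with $k_1=0.4\,\mu{\rm m}^{-1}$, the band covers $0.29$--$0.58$~mm/s. The widths $1/\kappa_\pm$ are $0.72\,\mu$m and $4.4\,\mu$m, and the depths $\hbar^2\kappa_\pm^2/M$ are $h\times226$~Hz and $h\times6.1$~Hz. For $^7$Li the velocities and depths are about 12 times larger at the same widths. Micrometre-sized Raman couplings have already been placed in an atomic guide \cite{Ramos2020}. Since $Q\approx16k_1$, a detuning $\Delta=10^4\gamma$ gives $\eta\approx4\times10^{-4}$, and a relative profile error of $10^{-3}$ gives $\eta<0.01$. The low velocities and the accuracy of the profiles are the demanding requirements.

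\section{Conclusions} \label{sec-conclusion}

In summary, two reflectionless optical wells emulate MOFE with no loss of atoms, and the rotation is coherent, rigid and nonreciprocal. Its dependence on the velocity can be suppressed exponentially in the number of bound states, and the design is exactly optimal among localized lossless couplings. A sum rule shows that no static coupling removes this dependence entirely, and the power needed for an error $\varepsilon$ grows as $\ln(1/\varepsilon)$.

The sharp constant in Eq.~(\ref{eq-law}) remains open. It would also be interesting to learn whether time-dependent couplings, such as the pump of Ref.~\cite{Zheng2021b}, or interactions can overcome the static limit.

\appendix

\section{Properties of the Jones matrices} \label{app-scattering}

We recall standard facts of matrix scattering theory \cite{Aktosun2001}. Let $f(z,k)$ be the matrix solution of $Hf=k^2f$ that behaves as $e^{ikz}$ for $z\to+\infty$. For real $k\neq0$ and $z\to-\infty$, it behaves as $e^{ikz}A(k)+e^{-ikz}B(k)$, and $T_\rightarrow=A^{-1}$. The function $m=e^{-ikz}f$ satisfies
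\begin{equation}
m(z)=1+\int_z^\infty\frac{e^{2ik(z'-z)}-1}{2ik}\,Vm\,dz'\,,\qquad A=1+\frac{i}{2k}\int Vm\,dz\,.
\end{equation}
Iteration shows that $A$ is analytic for $\mathrm{Im}\,k>0$, and that at fixed $k\ne0$ it depends continuously on $V\in L^1$. It also gives, uniformly for large $|k|$ in the closed upper half-plane,
\begin{equation}
T_\rightarrow,\,T_\leftarrow=1-\frac{i}{2k}\int V\,dz+O(k^{-2})\,. \label{eq-asym}
\end{equation}
Let $\tilde f$ be the solution that behaves as $e^{-ikz}$ for $z\to-\infty$. For real $k$, the constancy of the Wronskians of $f(z,k)$ with itself and of $f(z,-k)$ with $\tilde f(z,k)$ yields
\begin{equation}
A^\dagger A=1+B^\dagger B\,,\qquad T_\leftarrow(k)=T_\rightarrow(-k)^\dagger\,. \label{eq-wronskian}
\end{equation}
In particular, both Jones matrices have norm at most one on the real axis.

We call $V$ exponentially decaying if $\int e^{\lambda|z|}\|V\|\,dz<\infty$ for some $\lambda>0$. In this case $kA$ and $kB$ are analytic in a strip around the real axis. The Jones matrices are then meromorphic there, and being bounded they have no real poles.

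The kernel of $(H-k^2)^{-1}$ is
\begin{equation}
\mathcal G(z,z')=\frac{i}{2k}f(z,k)\,T_\rightarrow(k)\,\tilde f(z',-k^*)^\dagger\,,\qquad z>z'\,, \label{eq-green}
\end{equation}
with the mirror formula for $z<z'$. The factors $f$ and $\tilde f$ are invertible for large $z$ and $-z'$. The resolvent of a self-adjoint operator has only simple poles. Hence, in the upper half-plane, $T_\rightarrow$ has only simple poles, located at the bound states $k=i\kappa_j$. The same holds for $T_\leftarrow$. The kernel of $A(i\kappa_j)$ is isomorphic to the eigenspace. Because the pole of $A^{-1}$ is simple, the order of the zero of $\det A$ equals the multiplicity of the bound state.

\section{Detailed formulas of the reflectionless couplings} \label{app-reflectionless}

We use the matrix version of the Kay--Moses potentials \cite{Wadati1974,Goncharenko2001}, and verify the properties that we need. Take distinct $\kappa_j>0$ and nonzero spinors $v_j$. Put $D=\mathrm{diag}(\kappa_j)$, $X=(v_1,\dots,v_N)$ and
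\begin{equation}
Y=Xe^{-Dz}\,,\qquad \Gamma=\int_z^\infty Y^\dagger Y\,dz'\,,\qquad U=Y(1+\Gamma)^{-1}\,.
\end{equation}
Then $\Gamma'=-Y^\dagger Y$ and $D\Gamma+\Gamma D=Y^\dagger Y$. The Gram matrix $C=\Gamma(0)$ is positive definite, and $U=X(e^{2Dz}+C)^{-1}e^{Dz}$ decays exponentially at both ends. We define
\begin{equation}
V=2(UY^\dagger)'=-4UDU^\dagger\le0\,. \label{eq-matrix-km}
\end{equation}
Since $U^\dagger U=[(1+\Gamma)^{-1}]'$ integrates to the unit matrix, $Q=4\sum_j\kappa_j$. The choice $v_j=d_j|\pm\rangle$ gives Eq.~(\ref{eq-km}).

Differentiating $U(1+\Gamma)=Y$ twice, and using $V=2U'Y^\dagger-2UDY^\dagger$, we find
\begin{equation}
(U''-VU-UD^2)(1+\Gamma)=U\big([\Gamma,D^2]+[D,Y^\dagger Y]\big)=0\,.
\end{equation}
With $U''=VU+UD^2$, substitution shows that
\begin{equation}
f(z,k)=e^{ikz}\big[1-U(D-ik)^{-1}Y^\dagger\big]
\end{equation}
solves $Hf=k^2f$. The limit $z\to-\infty$ gives
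\begin{equation}
B=0\,,\qquad A(k)=1-XC^{-1}(D-ik)^{-1}X^\dagger\,.
\end{equation}
Thus $A$ is unitary for real $k$. Its poles lie at $-i\kappa_j$ and have residues of rank at most one. Since $C_{lj}=v_l^\dagger v_j/(\kappa_l+\kappa_j)$, we also have $A(i\kappa_j)v_j=0$. It follows that
\begin{equation}
\det A=\mathcal B(k)\equiv\prod_{j=1}^N\frac{k-i\kappa_j}{k+i\kappa_j}\,, \label{eq-blaschke}
\end{equation}
and that there are exactly $N$ bound states. The same calculation with one component gives the scalar transmission amplitude $1/\mathcal B$ used in section \ref{sec-model}.

To realize Eq.~(\ref{eq-product}), let $\hat A$ be the inverse of the desired product. It is analytic in the upper half-plane and unitary on the real axis, with $\det\hat A=\mathcal B$. We choose $v_j$ to span the kernel of $\hat A(i\kappa_j)$. The residue of $\hat A^{-1}$ at $i\kappa_j$ has its range along $v_j$, so $A\hat A^{-1}$ has no poles in the upper half-plane. Its determinant is one, so its inverse has none either. Unitarity on the real axis then excludes poles in the lower half-plane. This rational function is therefore constant, and equals its value $1$ at infinity. The expression for $T_\leftarrow$ follows from Eq.~(\ref{eq-wronskian}).

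Finally, for real $k$ the identity $Y^\dagger Y=(D-ik)\Gamma+\Gamma(D+ik)$ gives
\begin{equation}
ff^\dagger=1-U\frac{2D}{D^2+k^2}U^\dagger\le1\,.
\end{equation}
In the absence of reflection, all the scattering solutions equal $f(z,\pm k)$ times a unitary matrix. They have norm at most one, and Eq.~(\ref{eq-green}) yields $\|\mathcal G(z,z')\|\le1/(2k)$. The $j$th term of the Born series in $\delta V$ is thus bounded by $\eta^j$, uniformly in $z$. Summing the series and letting $z\to\pm\infty$ proves Eq.~(\ref{eq-robust}).

\section{Optimality at a fixed number of bound states} \label{app-optimal}

Let $V$ be as in Result 2, with $N'\le N$ bound states. Since $B$ vanishes on $\mathcal I$, it vanishes identically by analyticity. Then $A$ is unitary on the whole real axis. The formula $A(k)=[A(k^*)^\dagger]^{-1}$ continues it to a meromorphic function on the plane, which tends to $1$ at infinity. Hence $A$ is rational, and by \ref{app-scattering} its determinant has the form (\ref{eq-blaschke}) with $N'$ factors.

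Define $q(k)=T_\rightarrow(k)\prod_j(k-i\kappa_j)$. In the upper half-plane it equals the adjugate of $A$ times $\prod_j(k+i\kappa_j)$, and is analytic. In the lower half-plane $T_\rightarrow(k)=A(k^*)^\dagger$ is analytic. Thus $q$ is a monic matrix polynomial of degree $N'$, with $\det q=\prod_j(k^2+\kappa_j^2)$. For real $k$, the matrix $u=q/\sqrt{\det q}$ lies in SU(2). By Eq.~(\ref{eq-wronskian}), $T_\rightarrow(k)$ and $T_\leftarrow(k)$ equal $u(k)$ and $u(-k)^\dagger$ up to phases.

Suppose that $\varepsilon\le2\sin(\delta/2)$ for some $0<\delta<\delta_N$, and let $a=\langle+|q|+\rangle$. If $R(-\theta_0)u$ has eigenvalues $e^{\pm i\xi}$ with $0\le\xi\le\pi$, its distance to the nearest phase factor is $2\sin[\min(\xi,\pi-\xi)/2]$. For $k\in\mathcal I$ we therefore have
\begin{equation}
|\mathrm{Re}(e^{-i\theta_0}u_{++})|=|\cos\xi|\ge\cos\delta\,.
\end{equation}
As $|u_{++}|\le1$, the argument of $a(k)$ lies within $\delta$ of $\theta_0$ modulo $\pi$. The backward direction shows in the same way that the argument of $a(-k)$ lies within $\delta$ of $-\theta_0$ modulo $\pi$.

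On the real axis, $\rho=\mathrm{Im}\,a/\mathrm{Re}\,a$ is a rational function of degree at most $N$. It maps $\mathcal I$ into $[\tan(\theta_0-\delta),\tan(\theta_0+\delta)]$, and $-\mathcal I$ into the negative of this interval. Define $\zeta'\in(0,1)$ and $c'$ by Eq.~(\ref{eq-delta}) with $\delta$ in place of $\delta_N$, so that $\zeta'<\zeta_N$. By Eq.~(\ref{eq-tan}), the function $r=(c'-\rho)/(c'+\rho)$ satisfies $|r|\le\zeta'$ on $\mathcal I$ and $|r|\ge1/\zeta'$ on $-\mathcal I$. This contradicts Eq.~(\ref{eq-zolotarev}), and proves Result 2.

\section{Derivation of the sum rule} \label{app-sum}

Let $F$ be analytic in the closed upper half-plane, with $|F|\le1$ on the real axis and $F=1-iS/k+O(k^{-2})$ for a real constant $S$. The Poisson inequality for $\ln|F|$ at the point $iy$ reads
\begin{equation}
\int_{-\infty}^\infty\frac{y^2}{k^2+y^2}\ln\frac1{|F(k)|}\,dk\le-\pi y\ln|F(iy)|\,.
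\end{equation}
Letting $y\to\infty$, monotone convergence gives
\begin{equation}
\int_{-\infty}^\infty\ln\frac{1}{|F|}\,dk\le\pi S\,. \label{eq-jensen}
\end{equation}

First let $V$ decay exponentially. Put $J=\int\mathrm{tr}\,V\,dz=Q_{\rm r}-Q_{\rm a}$, and let $\mathcal B$ be the product in Eq.~(\ref{eq-blaschke}) over its bound states. By \ref{app-scattering}, $\mathcal BT_\rightarrow$ and $\mathcal BT_\leftarrow$ are analytic in the closed upper half-plane. We may thus take $F=\mathcal B^2w$, for which Eq.~(\ref{eq-asym}) gives $S=J/2+4\sum_j\kappa_j$. Equation (\ref{eq-wronskian}) implies $W(-k)=W(k)^\dagger$, so $|w|$ is even. Equation (\ref{eq-jensen}) now becomes Eq.~(\ref{eq-sum}).

The inequality of Hundertmark, Laptev and Weidl \cite{Hundertmark2000} states that $\sum_j\kappa_j\le Q_{\rm a}/2$ for matrix potentials on the line, with eigenvalues counted with multiplicity. Hence $J+8\sum_j\kappa_j\le Q_{\rm r}+3Q_{\rm a}$, which gives Eq.~(\ref{eq-sum-q}). A general integrable $V$ is an $L^1$ limit of bounded, compactly supported couplings. Along such a sequence $w(k)$, $Q_{\rm r}$ and $Q_{\rm a}$ converge, and Fatou's lemma preserves Eq.~(\ref{eq-sum-q}).

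For a rotator with error $\varepsilon$ we have $\|W-W_0\|\le2\varepsilon$ on $\mathcal I$, where $W_0$ is $R(2\theta_0)$ times a phase. At $\theta_0=\pi/4$ the matrix $W_0$ is traceless, so $|w|\le2\varepsilon$ on the band. The integrand of Eq.~(\ref{eq-sum-q}) is nonnegative everywhere, and Eq.~(\ref{eq-lower}) follows.

For general $\theta_0$, the integer $\nu$ exists because $4\theta_0$ is not a multiple of $2\pi$. We replace $w$ by
\begin{equation}
\Phi=\frac{\mu}{2}\,\mathrm{tr}\,W^{2\nu}+(1-\mu)(\det W)^\nu\,,\qquad \mu=\frac{1}{1-\cos4\nu\theta_0}\,.
\end{equation}
As $1/2\le\mu\le1$, we have $|\Phi|\le1$ on the real axis. The choice of $\mu$ makes $\Phi$ vanish at $W=W_0$. On contractions, both $\frac12\mathrm{tr}\,W^{2\nu}$ and $(\det W)^\nu$ have Lipschitz constant at most $2\nu$. Hence $|\Phi|\le4\nu\varepsilon$ on $\mathcal I$. The function $F=\mathcal B^{4\nu}\Phi$ is analytic, with $S=2\nu(J/2+4\sum_j\kappa_j)$. The same steps give $\int_0^\infty\ln(1/|\Phi|)\,dk\le\frac{\pi\nu}{2}(Q_{\rm r}+3Q_{\rm a})$, and thus Eq.~(\ref{eq-lower-all}).

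\section{A lossless rotator with logarithmic power} \label{app-power}

We introduce the variable $\omega$ by $e^{i\omega}=(k+i\kappa)/(k-i\kappa)$, and put $\beta=2\arctan(\kappa/k_2)$. Reversing $k$ reverses $\omega$. Since $\kappa^2\le k_1k_2$, the band is mapped into $[\beta,\pi-\beta]$.

We first approximate the sign of $\omega$ using the Dolph--Chebyshev kernel \cite{Dolph1946}
\begin{equation}
g(\omega)=\mathcal T_n^2\Big(\frac{\cos(\omega/2)}{\cos(\beta/2)}\Big)\,,
\end{equation}
where $\mathcal T_n$ is the Chebyshev polynomial. This is an even, nonnegative trigonometric polynomial of degree $n$, with $g\le1$ for $\beta\le|\omega|\le\pi$. From $\sec y\ge\cosh y$ on $[0,\pi/2)$ we obtain $g(0)\ge e^{n\beta}/4$. No Fourier coefficient of $g$ exceeds its mean in modulus, so the mean is at least $g(0)/(2n+1)$. After normalization, the weight of $g$ outside $(-\beta,\beta)$ is therefore at most $t=4(2n+1)e^{-n\beta}$. Let $s(\omega)$ be the periodic convolution of the normalized kernel with $\mathrm{sgn}\,\omega$. It is an odd real trigonometric polynomial of degree at most $n$. It obeys $|s|\le1$ everywhere, and $1-s\le2t$ on the band.

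Next we complete $s$ to a unitary matrix. The function
\begin{equation}
a(k)=(k^2+\kappa^2)^n\Big[\cos\frac{\theta_0}{2}+i\,s(\omega)\sin\frac{\theta_0}{2}\Big]
\end{equation}
is a polynomial in $k$ of degree at most $2n$. The real polynomial $(k^2+\kappa^2)^{2n}-|a|^2$ is nonnegative on the real axis. It therefore equals $|b|^2$ for a complex polynomial $b$ of degree at most $2n$. In the circular basis we set
\begin{equation}
q(k)=\left(\begin{array}{cc}a&-\bar b\\ b&\bar a\end{array}\right)\,,\qquad u(k)=\frac{q(k)}{(k^2+\kappa^2)^n}\,, \label{eq-quaternion}
\end{equation}
where the bar conjugates the coefficients. For real $k$, $u$ lies in SU(2). Two matrices in SU(2) satisfy $\|u-u'\|^2=2-\mathrm{tr}(u'^\dagger u)$. On the band this gives
\begin{equation}
\|u(\pm k)-R(\pm\theta_0/2)\|^2=2(1-s)\sin^2\frac{\theta_0}{2}\le2t\,.
\end{equation}
Consequently,
\begin{equation}
\|u(-k)^\dagger u(k)-R(\theta_0)\|\le2\sqrt{2t}=4\sqrt2\,\sqrt{2n+1}\;e^{-n\beta/2}\,. \label{eq-double}
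\end{equation}

We now factorize $q$. Since $\det q=(k^2+\kappa^2)^{2n}$, there is a nonzero spinor $v$ with $q(i\kappa)v=0$. The form (\ref{eq-quaternion}) implies $q(-i\kappa)v^\perp=0$ for the orthogonal spinor. Choose $\Sigma_1$ with $\Sigma_1v=-v$ and $\Sigma_1v^\perp=v^\perp$, and let $L_1=k+i\kappa\Sigma_1$. The poles of $qL_1^{-1}$ at $\pm i\kappa$ cancel, so it is a polynomial of the same form and of degree one lower. Repeating the step gives $q=q_\infty L_{2n}\cdots L_1$, where $L_j=k+i\kappa\Sigma_j$ and $q_\infty$ is a constant matrix in SU(2). For real $k$ we have $L_j(-k)^\dagger=-L_j(k)$, and hence
\begin{equation}
q(-k)^\dagger q(k)=L_1\cdots L_{2n}L_{2n}\cdots L_1\,.
\end{equation}

After division by $(k-i\kappa)^{4n}$, this is a product of the type (\ref{eq-product}) with $4n$ factors, equal to $u(-k)^\dagger u(k)$ up to a phase. It is a palindrome, so Eq.~(\ref{eq-double}) bounds the error in both directions. Finally, we replace the $4n$ equal values of $\kappa$ by distinct values slightly below $\kappa$. This changes both ordered products by an arbitrarily small amount on the band, and $4\sqrt2<6$. \ref{app-reflectionless} then provides a reflectionless coupling that satisfies Eq.~(\ref{eq-upper}).

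\end{document}
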